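\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Lap}{\mathscr{L}}
\newcommand{\xs}{\mathfrak{s}}
\newcommand{\rf}{\mathfrak{f}}
\newcommand{\rz}{\mathfrak{z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eqd}{\coloneqq}

\begin{document}

\title[Convergence of the full expansion]{Probabilistic well-posedness of generalized cubic nonlinear Schr\"odinger equations at a dimension-free regularity using the full expansion}
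\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $(i\partial_t+\Lap)u=\pm|u|^2u$ on $\R^d$, $d\geq3$, where $\Lap$ has order $\sigma\geq2$ and the initial datum is the unit-scale Wiener randomization of $f\in H^S(\R^d)$. We prove almost sure local well-posedness for
\[
S>\max\Big\{\frac{2-\sigma}{2},\frac{1-\sigma}{3}\Big\}.
\]
In every dimension $d\geq 3$ this gives $S>0$ for the Laplacian and $S>-1$ for the bilaplacian. The previous thresholds, due to Casteras, F\"oldes, Oliveira, and Uraltsev, grow linearly in $d$. The solution is the sum of the entire multilinear expansion in the random datum, which we show converges almost surely. The range is optimal for this expansion, up to the endpoint: for smaller $S$ its cubic term can diverge almost surely.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
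\begin{equation}\label{eq:nls}
\begin{cases}
(i\partial_t+\Lap)u=\pm|u|^2u&\text{on }I\times\R^d,\\
u(0)=\rf,
\end{cases}
\end{equation}
where $\rf=\sum_{k\in\Z^d}g_kQ_kf$ is the unit-scale Wiener randomization of $f\in H^S(\R^d)$ (see Section \ref{sec:rand}) and $\widehat{\Lap\phi}=m\widehat\phi$. Throughout, $d\geq3$ and $\sigma\geq2$. The symbol $m\in C^1(\R^d;\R)$ is of class $C^3$ outside a ball, and for all large $|\xi|$ it satisfies
\begin{equation}\label{eq:symbol}
\begin{gathered}
|\partial^\alpha m(\xi)|\lesssim|\xi|^{\sigma-|\alpha|}\qquad(1\leq|\alpha|\leq3),\\
|\nabla m(\xi)|\gtrsim|\xi|^{\sigma-1},\qquad|\det D^2m(\xi)|\gtrsim|\xi|^{d(\sigma-2)}.
\end{gathered}
\end{equation}
These are the conditions of Casteras, F\"oldes, Oliveira, and Uraltsev \cite{CFOU}. Examples are $\Delta$, $\Delta^2\pm\Delta$, $(-\Delta)^{\sigma/2}$, and the non-elliptic Schr\"odinger operators.

The scaling-critical regularity of \eqref{eq:nls} is $\xs_c\eqd\frac{d-\sigma}{2}$. The usual way to solve \eqref{eq:nls} for $S<\xs_c$ is to subtract finitely many explicit random terms from $u$ and to find the remainder in $H^{\xs_c}$. The gain of regularity available for the remainder is bounded in terms of $\sigma$, so the resulting thresholds grow like $d/2$. We show that this dependence on the dimension can be removed. It suffices that $S$ exceed
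\begin{equation}\label{eq:Sstar}
S_*(\sigma)\eqd\max\Big\{\frac{2-\sigma}{2},\frac{1-\sigma}{3}\Big\}=
\begin{cases}
\frac{2-\sigma}{2}&\text{if }2\leq\sigma\leq4,\\[2pt]
\frac{1-\sigma}{3}&\text{if }\sigma\geq4.
\end{cases}
\end{equation}

\subsection{History and background}
The use of random data below the deterministic threshold goes back to Bourgain \cite{Bou96} and to Burq and Tzvetkov \cite{BT}. For $\Lap=\Delta$, B\'enyi, Oh, and Pocovnicu \cite{BOP1} solved \eqref{eq:nls} when $S>\frac{d-1}{d+1}\cdot\frac{d-2}{2}$. In \cite{BOP2} they introduced higher order expansions and reached $S>\frac16$ for $d=3$; see also Shen, Soffer, and Wu \cite{SSW1}. For $d=4$, Dodson, L\"uhrmann, and Mendelson \cite{DLM} obtained $S>\frac13$ by means of directional norms. Casteras, F\"oldes, and Uraltsev extended that method to general operators in \cite{CFU1}. In \cite{CFU2} they combined it with higher order expansions and obtained, for the Laplacian, local well-posedness and small data scattering when $S>\max\{\frac{d-3}{4},\frac{d-4}{2}\}$. Lower regularities are known in low dimensions for other randomizations \cite{Spi,SSW2}.

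To our knowledge, the best result for \eqref{eq:nls} is \cite[Theorem 1.1]{CFOU}, whose linear estimates are proved for $d>\sigma$. It provides a local solution, equal to a finite multilinear expansion plus a remainder in $C(I;\dot H^{\xs_c})$, whenever
\begin{equation}\label{eq:Smin}
S>S_{\min}(d,\sigma)\eqd\max\Big\{\frac{2-\sigma}{4},\ \frac{2d+4-5\sigma}{8},\ \frac{d+2-3\sigma}{2}\Big\}.
\end{equation}

In other settings, a lack of smoothing has been overcome by an induction on frequency scales in which one conditions on the lower modes. We borrow this idea from Bringmann \cite{Bri} and from the random tensor theory of Deng, Nahmod, and Yue \cite{DNY}. Convergent tree expansions were used in a deterministic setting by Christ \cite{Chr}.

\subsection{Statement of main results and contextual remarks}
For $\phi\in L^2$ with bounded Fourier support, set $\rz_1[\phi]\eqd e^{it\Lap}\phi$ and
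\begin{equation}\label{eq:zn}
\rz_n[\phi](t)\eqd\mp i\sum_{n_1+n_2+n_3=n}\int_0^te^{i(t-t')\Lap}\big(\rz_{n_1}[\phi]\,\overline{\rz_{n_2}[\phi]}\,\rz_{n_3}[\phi]\big)(t')\dd t'
\end{equation}
for $n\geq2$. The terms with even $n$ vanish. For dyadic $N$ let $\rf_N\eqd\sum_{|k|\leq N}g_kQ_kf$.

By a \emph{solution} of \eqref{eq:nls} we mean a function $u\in C(I;H^S)\cap L^3_{\rm loc}(I\times\R^d)$ with $u(0)=\rf$ that satisfies the equation in the sense of distributions. Fix a strictly positive Schwartz function $\varrho$ with Fourier support in the unit ball,\footnote{For example, the convolution of a Gaussian with $|\varphi|^2$, where $0\neq\widehat\varphi\in C_c^\infty(B(0,1/2))$.} and let $Z(I)\subset C(I;H^S)$ be the Banach space with norm
\[
\|u\|_{Z(I)}\eqd\|u\|_{C(I;H^S)}+\|u\|_{L^2(I;L^\infty)}+\|\varrho u\|_{L^3(I\times\R^d)}.
\]
Finally, put
\[
\mu(S)\eqd\sigma-1+\min\{S,2S\}.
\]
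Note that $\mu(S)>|S|$ when $S>S_*(\sigma)$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:symbol}. Let $f\in H^S(\R^d)$ with $S>S_*(\sigma)$, and let $\max\{S,0\}\leq\xs<\mu(S)$. There are $\kappa_0=\kappa_0(\sigma,S,\xs)\in\N$ and a random time $T>0$ such that, almost surely, the following holds on $I=[-T,T]$.
\begin{enumerate}
\item For each $n$ the limit $\rz_n\eqd\lim_{N\to\infty}\rz_n[\rf_N]$ exists in $Z(I)$, and $\|\rz_n\|_{Z(I)}\leq C(\omega)2^{-n}$. The function
\[
u\eqd\sum_{n=1}^\infty\rz_n
\]
is a solution of \eqref{eq:nls}.
\item For every $\kappa\geq\kappa_0$ we have
\[
u\in\sum_{n\leq\kappa}\rz_n+C(I;H^\xs),
\]
and $u$ is the only solution in $\sum_{n\leq\kappa}\rz_n+\big(C(I;L^2)\cap L^2(I;L^\infty)\big)$.
\item For all large dyadic $N$, the smooth solution $u_N$ with datum $\rf_N$ exists on $I$, and $u_N\to u$ in $Z(I)$.
\end{enumerate}
Moreover, as $t\to0$, $\PP(T<t)=O(t^p)$ for every $p$. If the $g_k$ are subgaussian, then $\PP(T<t)=O(\exp(-t^{-c}))$ for some $c>0$.
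\end{theorem}

We have $S_*(\sigma)<S_{\min}(d,\sigma)$ for all $d\geq3$ and $\sigma\geq2$, except for $(d,\sigma)=(3,2)$, where both vanish. In the two main examples the comparison is as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
&S_{\min}(d,\sigma)&S_*(\sigma)\\\hline
\sigma=2&\max\{\frac{d-3}{4},\frac{d-4}{2}\}&0\\
\sigma=4&\max\{-\frac12,\frac{d-8}{4},\frac{d-10}{2}\}&-1
\end{array}
\]
For every $\sigma>2$, data of negative regularity are thus allowed in all dimensions $d\geq3$. No renormalization is needed, since $|u|^2u$ is locally integrable. For $S>0$ the uniqueness class is simply $C(I;L^2)\cap L^2(I;L^\infty)$. We make no claim of unconditional uniqueness.

Part (2) also enlarges the range in which the remainder has the critical regularity. Indeed, $\mu(S)>\xs_c$ exactly when $S>\max\{\frac{d+2-3\sigma}{4},\frac{d+2-3\sigma}{2}\}$, and this follows from \eqref{eq:Smin}. For instance, if $\Lap=\Delta$ and $d=4$, the remainder lies in the energy space for every $S>0$, compared with $S>\frac14$ in \cite{CFU2,CFOU}.

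The same method extends the scattering theorem of \cite{CFU2} to all $S>0$.

\begin{theorem}\label{thm:scat}
Let $\Lap=\Delta$, $S>0$, $p\geq1$, and $f\in H^S(\R^d)$. Outside an event of probability at most $C_p\|f\|_{H^S}^p$, problem \eqref{eq:nls} has a global solution $u\in C(\R;H^S)\cap L^{d+2}(\R\times\R^d)$, and $e^{-it\Delta}u(t)$ converges in $H^S$ as $t\to\pm\infty$.
\end{theorem}

The next result shows that Theorem \ref{thm:main} is false for $S<S_*(\sigma)$.

\begin{theorem}\label{thm:sharp}
Let $m$ be a nonzero multiple of $|\xi|^\sigma$. Assume that $g_0$ is not almost surely zero, and that the cutoff $\psi$ defining $Q_k$ equals $1$ near the origin. For every $S<S_*(\sigma)$ there is $f\in H^S(\R^d)$ such that, almost surely,
\[
\sup_N\|\rz_3[\rf_N]\|_{C([-T,T];H^S)}=\infty\qquad\text{for all }T>0.
\]
If $S<\frac{1-\sigma}{3}$, then $f$ can be chosen so that this holds with the $H^S$ norm replaced by any $H^r$ norm, $r\in\R$.
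\end{theorem}

This is ill-posedness of the mild kind discussed in \cite{OT}. It does not exclude constructions that avoid the expansion \eqref{eq:zn}. The endpoint $S=S_*(\sigma)$ is left open.

\subsection{Outline of the argument}
Each $\rz_n$ is a sum of at most $3^n$ terms indexed by ternary trees. We bound every term by $C(\omega)^nT^{c(n-1)}$. A direct moment estimate does not give this, because it loses a power of $n!$.

\subsubsection*{First step}
We construct two norms $X$ and $Y$, such that the Duhamel term is controlled in $X$ by the $X$ norm of any one factor and the $Y$ norms of the other two. For functions with Fourier support in a ball of radius $R\geq1$, with arbitrary center, $\|u\|_Y\lesssim R^d\|u\|_X$. In addition, random sums enjoy square root cancellation in $Y$. To achieve this, we encode the bilinear estimates in $Y$ through Schatten norms. This is related to the use of the non-commutative Khintchine inequality for random tensors; see the references in \cite[Section 1.1]{OT}.

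\subsubsection*{Second step}
We bound all trees whose leaves carry either $\rf_N$ or single unit-scale pieces of $f$, by induction on $N$. For trees with at most $N^\alpha$ leaves, where $\alpha$ is small, we pass from $N/2$ to $N$ with a moment estimate. The factorial loss is harmless here, because each new leaf gains a power of $N$.

\subsubsection*{Third step}
Larger trees are estimated deterministically, by placing the largest subtree in $X$ at each vertex. Passing from $X$ to $Y$ costs a power of $N$, but this is needed only about once per $N^\alpha$ leaves. The cost per leaf is therefore so close to $1$ that its product over all dyadic $N$ converges. This observation, Lemma \ref{lem:large}, is what removes the dimension from the threshold.

\subsection*{Organization of the paper}
Section \ref{sec:setup} fixes the notation. Sections \ref{sec:linear}--\ref{sec:multi} carry out the first step. Section \ref{sec:prob} contains the moment estimate, and Section \ref{sec:iter} the induction on scales. Theorems \ref{thm:main} and \ref{thm:scat} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:sharp} in the appendix.

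\section{Notation and setup}\label{sec:setup}

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and
\[
\gamma\eqd\frac{\sigma-2}{2},\qquad J\eqd[-2,2].
\]
The standard basis of $\R^d$ is $\hat e_1,\dots,\hat e_d$. Fourier supports always refer to the spatial variable. We fix $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$.

\subsection{Sectors and associated projectors}
Let $\mathcal A_1=\{|\xi|<2\}$, and let $\mathcal A_N=\{N\leq|\xi|<2N\}$ for dyadic $N\geq2$. Partition each $\mathcal A_N$ into $O_d(1)$ Borel sets of diameter at most $N/1000$, called \emph{sectors}. For a sector $\theta\subset\mathcal A_N$ we put $N_\theta\eqd N$, and $P_\theta$ is the Fourier multiplier with symbol $\mathbf 1_\theta$. We set $N_{\theta,\theta'}\eqd\max\{N_\theta,N_{\theta'}\}$. Two sectors are \emph{separated}, written $\theta\pitchfork\theta'$, if
\[
\operatorname{dist}(\theta,\theta')\geq N_{\theta,\theta'}/1000.
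\]

\subsection{Randomization}\label{sec:rand}
Let $\psi\geq0$ be smooth and supported in $[-1,1]^d$, with $\sum_{k\in\Z^d}\psi(\cdot-k)=1$. Let $Q_k$ be the Fourier multiplier with symbol $\psi(\cdot-k)$. As in \cite{CFOU}, the $g_k$ are i.i.d.\ complex random variables with mean zero and finite moments of all orders. Almost surely $\sum_k|g_k|^2\|Q_kf\|_{H^S}^2<\infty$. Since the Fourier supports have bounded overlap,
\begin{equation}\label{eq:dataconv}
\rf_N\to\rf\quad\text{in }H^S\quad\text{almost surely}.
\end{equation}

\subsection{Trees}
Let $\TT_1=\{\bullet\}$. For $n>1$, let $\TT_n$ consist of the ordered triples $\tau=[\tau_1,\tau_2,\tau_3]$ with $\tau_j\in\TT_{n_j}$ and $n_1+n_2+n_3=n$. We call the $\tau_j$ the children of $\tau$. A tree $\tau\in\TT_n$ has $|\tau|\eqd n$ leaves and $\frac{n-1}{2}$ internal vertices. It is determined by recording, in depth-first order, which vertices are leaves, so $\#\TT_n\leq2^{(3n-1)/2}\leq3^n$. Its height is defined by $h(\bullet)=0$ and $h(\tau)=1+\max_jh(\tau_j)$, and satisfies $3^{h(\tau)}\geq|\tau|$.

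Given a linear map $\cU$ and a real-trilinear map $\cN$, define real-multilinear maps by
\begin{equation}\label{eq:tree}
R_\bullet\eqd\cU,\qquad R_{[\tau_1,\tau_2,\tau_3]}\eqd\cN(R_{\tau_1},R_{\tau_2},R_{\tau_3}).
\end{equation}
Thus $R_\tau$ has one argument for each leaf. We write $R_\tau[\phi]$ when all arguments equal $\phi$. For the choice
\begin{equation}\label{eq:UN0}
\cU_0\phi\eqd e^{it\Lap}\phi,\qquad\cN_0(u_1,u_2,u_3)\eqd\mp i\int_0^te^{i(t-t')\Lap}(u_1\overline{u_2}u_3)(t')\dd t',
\end{equation}
we have $\rz_n[\phi]=\sum_{\tau\in\TT_n}R_\tau[\phi]$.

\section{Linear estimates}\label{sec:linear}

We need a Strichartz estimate and a bilinear estimate at unit scale. Both follow from classical arguments, the second from that of Bourgain \cite{Bou98}. We give the proofs because \eqref{eq:symbol} includes no convexity and controls only three derivatives.

\begin{proposition}\label{prop:str}
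If $\widehat\phi$ is supported in a unit cube with center $c$, then
\[
\|e^{it\Lap}\phi\|_{L^2(J;L^\infty)}\lesssim\langle c\rangle^{-\gamma}\|\phi\|_{L^2}.
\]
\end{proposition}

\begin{proposition}\label{prop:bil}
Let $\theta\pitchfork\theta'$. If $\widehat\phi$ is supported in the intersection of $\theta$ with a unit cube, and $\widehat{\phi'}$ is supported in $\theta'$, then
\[
\|e^{it\Lap}\phi\;e^{it\Lap}\phi'\|_{L^2(J\times\R^d)}\lesssim N_{\theta,\theta'}^{-\frac{\sigma-1}{2}}\|\phi\|_{L^2}\|\phi'\|_{L^2}.
\]
\end{proposition}

Both rest on the separation of group velocities.

\begin{lemma}\label{lem:vel}
For all sufficiently large $|\xi|$ and all $\eta\in\R^d$,
\[
|\nabla m(\xi)-\nabla m(\eta)|\gtrsim|\xi|^{\sigma-2}\min\{|\xi|,|\xi-\eta|\}.
\]
\end{lemma}

\begin{proof}
Let $G=\nabla m$, and suppose that $m$ is $C^3$ and satisfies \eqref{eq:symbol} for $|\xi|>R$. Choose $\rho>\max_{|\xi|\leq R}|G(\xi)|$, and put $V=\{|y|>\rho\}$ and $U=G^{-1}(V)$. Then $G\colon U\to V$ is a proper local diffeomorphism, hence a covering map. Since $d\geq3$, the set $V$ is simply connected, so $G$ maps each component of $U$ diffeomorphically onto $V$. In particular each component is unbounded. As $U$ contains the exterior of a ball, it has only one component. Thus $G\colon U\to V$ is a diffeomorphism. On $U$ we have $|G(\zeta)|\approx|\zeta|^{\sigma-1}$ and, by Cramer's rule, $\|DG(\zeta)^{-1}\|\lesssim|\zeta|^{2-\sigma}$.

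Let $|G(\xi)|>2\rho$. If $|G(\xi)-G(\eta)|\geq\frac12|G(\xi)|$, the claim is clear. Otherwise the segment from $G(\xi)$ to $G(\eta)$ lies in $V$, and $\|D(G^{-1})\|\lesssim|\xi|^{2-\sigma}$ along it. Hence $|\xi-\eta|\lesssim|\xi|^{2-\sigma}|G(\xi)-G(\eta)|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:str}}
For bounded $|c|$ use Bernstein's inequality. Let $|c|$ be large. Take a real $\zeta\in C_c^\infty(B(0,d))$ that equals $1$ on $B(0,\sqrt d)$, and write
\[
K_t(x)\eqd\int e^{2\pi ix\cdot\xi+itm(\xi)}\zeta(\xi-c)^2\dd\xi=\int e^{i\Lambda\Phi(\xi)}\zeta(\xi-c)^2\dd\xi,\qquad\Lambda\eqd|t||c|^{\sigma-2}.
\]
We claim that $|K_t(x)|\lesssim\langle\Lambda\rangle^{-3/2}$. We may assume $\Lambda\geq1$.

On the closed ball $\overline B(c,d)$ the second and third derivatives of $\Phi$ are $O(1)$, and $|\nabla\Phi(\xi)-\nabla\Phi(\eta)|\gtrsim|\xi-\eta|$ by Lemma \ref{lem:vel}. If $\xi_0$ minimizes $|\nabla\Phi|$ on this ball, it follows that $|\nabla\Phi(\xi)|\gtrsim|\xi-\xi_0|$. So the derivatives of order $l\leq2$ of the vector field $\nabla\Phi/|\nabla\Phi|^2$ are $O(|\xi-\xi_0|^{-1-l})$. Split the integral smoothly at $|\xi-\xi_0|\approx\Lambda^{-1/2}$, and integrate by parts twice in the outer region. Since $d\geq3$,
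\[
|K_t(x)|\lesssim\Lambda^{-d/2}+\Lambda^{-2}\int_{\Lambda^{-1/2}}^{2d}r^{d-5}\dd r\lesssim\Lambda^{-3/2}.
\]

Consequently $\int_\R\|K_t\|_{L^\infty}\dd t\lesssim|c|^{-2\gamma}$. By Young's inequality, space-time convolution with $K$ maps $L^2_tL^1_x$ to $L^2_tL^\infty_x$ with norm $O(|c|^{-2\gamma})$. The $TT^*$ argument completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:bil}}
Put $N=N_{\theta,\theta'}$. For bounded $N$ use the inequalities of H\"older and Bernstein. Let $N$ be large, and let $\mathcal C$ be the unit cube in the statement. By almost orthogonality we may assume that $\widehat{\phi'}$ is also supported in a unit cube $\mathcal C'$.

By Lemma \ref{lem:vel}, $|\nabla m(\xi)-\nabla m(\eta)|\gtrsim N^{\sigma-1}$ at some point of $\mathcal C\times\mathcal C'$. On each cube $\nabla m$ varies by $O(N^{\sigma-2})$. After relabelling the coordinates, we therefore have $|\partial_1m(\xi)-\partial_1m(\eta)|\gtrsim N^{\sigma-1}$ on all of $\mathcal C\times\mathcal C'$. Write $\xi=(\xi_1,\xi')$. For fixed $\xi'$ the map
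\[
(\xi_1,\eta)\mapsto\big(\xi+\eta,\ m(\xi)+m(\eta)\big)
\]
has Jacobian $\gtrsim N^{\sigma-1}$. It is injective, because its last component is strictly monotone on each segment where $\xi+\eta$ is constant. By Minkowski's inequality in $\xi'$, this change of variables, and Plancherel's theorem in $(t,x)$,
\[
\|e^{it\Lap}\phi\;e^{it\Lap}\phi'\|_{L^2_{t,x}}\lesssim N^{-\frac{\sigma-1}{2}}\|\phi'\|_{L^2}\int\|\widehat\phi(\cdot,\xi')\|_{L^2(\R)}\dd\xi'.
\]
Since $\xi'$ ranges over a set of measure $O(1)$, the Cauchy--Schwarz inequality gives the claim. \qed

\section{Evolution norms}\label{sec:norms}

Fix $s>S_*(\sigma)$, so that $s+\gamma>0$. Let $0<\nu<\frac14\min\{1,s+\gamma\}$ be a parameter, to be chosen in Proposition \ref{prop:tri}. Implicit constants may depend on $s$ and $\nu$. Put
\[
b\eqd\tfrac12+\nu,\qquad b'\eqd\tfrac12-2\nu,\qquad q\eqd2(d+\sigma)/\nu.
\]
We use the Bourgain spaces with norms $\|u\|_{X^{r,a}}\eqd\|e^{-it\Lap}u\|_{H^a_t(\R;H^r_x)}$, and recall that $X^{r,b}$ embeds in $C_b(\R;H^r)$. Because $0\leq b'<\frac12<b\leq1-b'$, \cite[Lemma 2.1]{GTV} gives
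\begin{equation}\label{eq:duh}
\Big\|\chi(t/T)\int_0^te^{i(t-t')\Lap}F(t')\dd t'\Big\|_{X^{r,b}}\lesssim T^{\nu}\|F\|_{X^{r,-b'}},
\end{equation}
uniformly in $r\in\R$ and $0<T\leq1$.

Any $u\in X^{0,b}$ can be written as $u(t)=\int e^{2\pi ity}e^{it\Lap}\phi_y\dd y$, where $\int\|\phi_y\|_{L^2}\dd y\lesssim\|u\|_{X^{0,b}}$ and the Fourier support of $\phi_y$ lies in that of $u$. Hence Lebesgue space estimates for free solutions, such as Propositions \ref{prop:str} and \ref{prop:bil}, extend to $X^{0,b}$. We refer to this as \emph{transference}.

Let $\cX$ be the space of those $z\in X^{0,b}$ that vanish for $t\notin J$ and have bounded Fourier support. For $z\in\cX$ and a sector $\theta'$, define
\[
B_{\theta'}(z)\colon L^2(\R^d)\to L^2(J\times\R^d),\qquad B_{\theta'}(z)\phi\eqd z\,e^{it\Lap}P_{\theta'}\phi.
\]
Let $\|\cdot\|_{\Sch^q}$ be the Schatten norm, that is, the $\ell^q$ norm of the singular values. We equip $\cX$ with the norms $\|z\|_X\eqd\|z\|_{X^{s,b}}$ and
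\begin{equation}\label{eq:Y}
\begin{aligned}
\|z\|_Y^2\eqd{}&\|z\|_X^2+\|\varrho z\|_{L^3_{t,x}}^2+\sum_\theta N_\theta^{2(s+\gamma-\nu)}\|P_\theta z\|_{L^2_tL^q_x}^2\\
&+\sum_{\theta\pitchfork\theta'}N_\theta^{2s}N_{\theta,\theta'}^{\sigma-1-2\nu}\|B_{\theta'}(P_\theta z)\|_{\Sch^q}^2.
\end{aligned}
\end{equation}
Bernstein's inequality gives
\begin{equation}\label{eq:Linf}
\|P_\theta z\|_{L^2_tL^\infty_x}\lesssim N_\theta^{-s-\gamma+2\nu}\|z\|_Y,\qquad\text{and hence}\qquad\|z\|_{L^2_tL^\infty_x}\lesssim\|z\|_Y.
\end{equation}

\begin{lemma}\label{lem:bern}
If $z\in\cX$ has Fourier support in a ball of radius $R\geq1$, with any center, then $\|z\|_Y\lesssim R^d\|z\|_X$.
\end{lemma}

\begin{proof}
By the triangle inequality it suffices to show $\|z\|_Y\lesssim\|z\|_X$ when the Fourier support lies in a unit cube. A unit cube meets $O(1)$ sectors, so we may also assume $z=P_\theta z$. Normalize $\|z\|_{X^{0,b}}=1$, so that $\|z\|_X\approx N_\theta^s$. We bound the last three terms of \eqref{eq:Y}.

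If $N_\theta\geq4$, then $\theta$ is separated from all sectors meeting the unit ball. Applying Proposition \ref{prop:bil} and transference to $z$ and $\chi(t/2)\varrho(x)\in X^{0,b}$, we get $\|\varrho z\|_{L^2_{t,x}}\lesssim N_\theta^{-(\sigma-1)/2}$. For $N_\theta<4$ this bound is trivial. Also $\|\varrho z\|_{L^\infty_{t,x}}\lesssim1$ by Bernstein's inequality. Hence
\[
\|\varrho z\|_{L^3_{t,x}}\lesssim N_\theta^{-\frac{\sigma-1}{3}}\leq N_\theta^s.
\]
Next, Proposition \ref{prop:str} and H\"older's inequality give
\[
\|z\|_{L^2_tL^q_x}\leq\|z\|_{L^2_tL^\infty_x}^{1-2/q}\|z\|_{L^2_{t,x}}^{2/q}\lesssim N_\theta^{-\gamma+\nu}.
\]

Finally, let $\theta'\pitchfork\theta$ and $N=N_{\theta,\theta'}$. By Proposition \ref{prop:bil}, the operator norm of $B_{\theta'}(z)$ is $O(N^{-(\sigma-1)/2})$. As an operator acting on $\widehat\phi$, it has the kernel $z(t,x)e^{2\pi ix\cdot\xi+itm(\xi)}\mathbf 1_{\theta'}(\xi)$, so its Hilbert--Schmidt norm is $O(N^{d/2})$. H\"older's inequality for the singular values yields
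\[
\|B_{\theta'}(z)\|_{\Sch^q}\lesssim N^{-\frac{\sigma-1}{2}(1-\frac2q)+\frac dq}\leq N^{-\frac{\sigma-1}{2}+\frac\nu2}.
\]
The last sum in \eqref{eq:Y} is therefore $\lesssim N_\theta^{2s}\sum_{\theta'}N_{\theta'}^{-\nu}\lesssim N_\theta^{2s}$.
\end{proof}

We shall use the following inequality of Ball, Carlen, and Lieb \cite{BCL}. If $2\leq p<\infty$ and $\|\cdot\|$ is the norm of $L^p$ or of $\Sch^p$, then
\begin{equation}\label{eq:BCL}
\Big(\frac{\|u+v\|^p+\|u-v\|^p}{2}\Big)^{2/p}\leq\|u\|^2+(p-1)\|v\|^2.
\end{equation}

\begin{lemma}\label{lem:smooth}
For $u,v\in\cX$ we have $\|u+v\|_Y^2+\|u-v\|_Y^2\leq2\|u\|_Y^2+2q\|v\|_Y^2$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:BCL} is at least $\frac12(\|u+v\|^2+\|u-v\|^2)$. So the stated inequality holds in Hilbert spaces, in $L^3$, in $L^q$, and in $\Sch^q$. Integrating in time gives it in $L^2_tL^q_x$. Each term of \eqref{eq:Y} is the squared norm, in one of these spaces, of a linear function of $z$. It remains to add up the terms.
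\end{proof}

\section{Multilinear estimates}\label{sec:multi}

For $0<T\leq1$ set
\begin{equation}\label{eq:UNT}
\cU\phi\eqd\chi(t)e^{it\Lap}\phi,\qquad\cN_T\eqd\chi(t/T)\cN_0.
\end{equation}
By \eqref{eq:duh} and Bernstein's inequality, $\cN_T$ maps $\cX^3$ to $\cX$.

\begin{proposition}\label{prop:tri}
Let $0\leq r_0<\mu(s)$ and $\delta\eqd\frac13\min\{2(s+\gamma),1,\mu(s)-r_0\}$. If $\nu$ is small enough, there is $C_1$ such that for all $|r|\leq r_0$, $0<T\leq1$, $j\in\{1,2,3\}$, and $u_1,u_2,u_3\in\cX$,
\[
\|\cN_T(u_1,u_2,u_3)\|_{X^{r+\delta,b}}\leq C_1T^\nu\|u_j\|_{X^{r,b}}\prod_{l\neq j}\|u_l\|_Y.
\]
\end{proposition}

\begin{proof}
Write $v=u_j$. Call the other two functions $z_1,z_2$, and normalize $\|z_1\|_Y=\|z_2\|_Y=1$. Fix sectors $\theta_1,\dots,\theta_4$, and put $N_l=N_{\theta_l}$ and $N=\max_lN_l$. Let $F$ be the piece of $P_{\theta_4}(u_1\overline{u_2}u_3)$ in which $z_1,z_2,v$ are replaced by
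\[
w_1\eqd P_{\theta_1}z_1,\qquad w_2\eqd P_{\theta_2}z_2,\qquad w_3\eqd P_{\theta_3}v.
\]
We claim that
\begin{equation}\label{eq:piece}
(N_4/N_3)^r\|F\|_{X^{0,-b}}\lesssim N^{-3\delta+4\nu}\|w_3\|_{X^{0,b}}.
\end{equation}

Assume this for the moment. Bernstein's inequality and the first term of \eqref{eq:Y} give $\|w_l\|_{L^\infty_{t,x}}\lesssim N^{d/2+|s|}$ for $l=1,2$. Thus
\[
(N_4/N_3)^r\|F\|_{X^{0,0}}\lesssim N^{d+2|s|+r_0}\|w_3\|_{X^{0,b}}.
\]
Moreover $\|F\|_{X^{0,-b'}}\leq\|F\|_{X^{0,-b}}^{b'/b}\|F\|_{X^{0,0}}^{1-b'/b}$, and $1-b'/b\leq6\nu$. For small $\nu$ we conclude that $(N_4/N_3)^r\|F\|_{X^{0,-b'}}\lesssim N^{-2\delta}\|w_3\|_{X^{0,b}}$, and so
\[
\|F\|_{X^{r+\delta,-b'}}\lesssim N^{-\delta}\|v\|_{X^{r,b}}.
\]
There are $O(\log^3(2N))$ quadruples of sectors with a given $N$. Summing and applying \eqref{eq:duh} proves the proposition.

To prove \eqref{eq:piece}, normalize $\|w_3\|_{X^{0,b}}=1$. By duality it suffices to show that
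\begin{equation}\label{eq:quad}
(N_4/N_3)^r\int|w_1w_2w_3w_4|\dd t\dd x\lesssim N^{-3\delta+4\nu}
\end{equation}
whenever $w_4=P_{\theta_4}w_4$ and $\|w_4\|_{X^{0,b}}=1$. For $l\in\{1,2\}$ and $l'\in\{3,4\}$ we have
\begin{align}
\|w_lw_{l'}\|_{L^2_{t,x}}&\lesssim N_l^{-s-\gamma}N^{2\nu},\label{eq:A}\\
\|w_lw_{l'}\|_{L^2_{t,x}}&\lesssim N_l^{-s}N_{\theta_l,\theta_{l'}}^{-\frac{\sigma-1}{2}}N^\nu\qquad\text{if }\theta_l\pitchfork\theta_{l'}.\label{eq:B}
\end{align}
The first bound follows from \eqref{eq:Linf}. The second follows from the last term of \eqref{eq:Y} and transference, because the Schatten norm dominates the operator norm.

If $N=1$, then \eqref{eq:A} gives \eqref{eq:quad}. Let $N\geq2$. We may assume $F\neq0$. Then there are $\xi_l\in\theta_l$ and signs with
\begin{equation}\label{eq:sum}
\pm\xi_1\pm\xi_2\pm\xi_3\pm\xi_4=0.
\end{equation}
Put $\rho=\max_l|\xi_l|\in[N,2N)$. Say that $\xi_l$ and $\xi_{l'}$ are \emph{far} if $|\xi_l-\xi_{l'}|\geq\rho/200$. In that case $\theta_l\pitchfork\theta_{l'}$ and $N_{\theta_l,\theta_{l'}}\approx N$.

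\smallskip
\noindent\textbf{Case 1: $|\xi_3|,|\xi_4|\geq\rho/100$.}
Here $N_3\approx N_4\approx N$. Let $(l,l')$ be $(1,3)$ or $(2,4)$. If $\xi_l$ and $\xi_{l'}$ are far, then \eqref{eq:B} and $N_l^{-s}\leq N^\gamma$ give $\|w_lw_{l'}\|_{L^2}\lesssim N^{-1/2+\nu}$. Otherwise $N_l\approx N$, and \eqref{eq:A} gives $\|w_lw_{l'}\|_{L^2}\lesssim N^{-(s+\gamma)+2\nu}$. Now \eqref{eq:quad} follows from the Cauchy--Schwarz inequality.

\smallskip
\noindent\textbf{Case 2: $\min\{|\xi_3|,|\xi_4|\}<\rho/100$.}
We show that the integral in \eqref{eq:quad} is $O(N^{-\mu(s)+2\nu})$. This suffices, since $(N_4/N_3)^r\leq N^{r_0}$. By symmetry we may assume $|\xi_4|<\rho/100$ and $|\xi_1|\geq|\xi_2|$.

We first match $\{\xi_1,\xi_2\}$ with $\{\xi_3,\xi_4\}$ so that both pairs are far. By \eqref{eq:sum}, $|\xi_1|\geq2\rho/5$, so $\xi_1$ and $\xi_4$ are far. If $\xi_2$ and $\xi_3$ are far, we are done. If not, \eqref{eq:sum} gives $|\xi_2|,|\xi_3|\geq\rho/7$, so $\xi_2$ and $\xi_4$ are far. Then $\xi_1$ and $\xi_3$ are far as well. Otherwise we could replace $\xi_1$ and $\xi_2$ by $\xi_3$ in \eqref{eq:sum} and obtain
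\[
|\xi_3|\leq|(\pm1\pm1\pm1)\xi_3|\leq\rho/50,
\]
a contradiction.

Apply the Cauchy--Schwarz inequality and \eqref{eq:B} to this matching. Since $N_1\approx N$, the integral is
\[
\lesssim(N_1N_2)^{-s}N^{-(\sigma-1)+2\nu}\lesssim N^{-\mu(s)+2\nu}.\qedhere
\]
\end{proof}

\section{Probabilistic estimates}\label{sec:prob}

In this section $Y$ is any real normed space such that, for some $C_0\geq1$,
\begin{equation}\label{eq:2smooth}
\|u+v\|_Y^2+\|u-v\|_Y^2\leq2\|u\|_Y^2+2C_0\|v\|_Y^2\qquad\text{for all }u,v.
\end{equation}
All random vectors are bounded and take values in a finite-dimensional subspace. We fix $p\geq2$ and write $\|u\|_p=(\E\|u\|_Y^p)^{1/p}$. The first lemma is a form of Pisier's martingale inequality \cite{Pis}. We include the proof to record the dependence on $p$.

\begin{lemma}\label{lem:mart}
If $v_1,\dots,v_K$ are $Y$-valued martingale differences, then
\[
\Big\|\sum_kv_k\Big\|_p^2\leq2(C_0+p)\sum_k\|v_k\|_p^2.
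\]
\end{lemma}

\begin{proof}
Let $x=\|u+v\|_Y$ and $y=\|u-v\|_Y$. By the scalar case of \eqref{eq:BCL}, then \eqref{eq:2smooth} and the triangle inequality,
\[
\Big(\frac{x^p+y^p}{2}\Big)^{2/p}\leq\Big(\frac{x+y}{2}\Big)^2+(p-1)\Big(\frac{x-y}{2}\Big)^2\leq\|u\|_Y^2+(C_0+p)\|v\|_Y^2.
\]
For random $u$ and $v$, taking $L^{p/2}(\Omega)$ norms gives
\[
\|u+v\|_p^2+\|u-v\|_p^2\leq2\|u\|_p^2+2(C_0+p)\|v\|_p^2.
\]
If $\E(v\mid u)=0$, then $\|u-v\|_p\geq\|u\|_p$ by Jensen's inequality. Thus $\|u+v\|_p^2\leq\|u\|_p^2+2(C_0+p)\|v\|_p^2$, and we iterate.
\end{proof}

We regard $\C^K$ as a real vector space with the norm $|\zeta|_1=\sum_k(|\operatorname{Re}\zeta_k|+|\operatorname{Im}\zeta_k|)$. The norm $\|M\|$ of a real-multilinear map $M$ on this space is the largest norm of its values on tuples of real basis vectors.

\begin{lemma}\label{lem:chaos}
Let $\zeta=(\zeta_1,\dots,\zeta_K)$ have independent entries with $|\zeta_k|_1\leq c_k$. Let $\eta>0$ satisfy
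\[
\Big(\sum_kc_k^2\Big)^{1/2}+\sum_k|\E\zeta_k|_1\leq\eta.
\]
If $l\leq n$ and $M\colon(\C^K)^l\to Y$ is real-multilinear, then
\[
\|M(\zeta,\dots,\zeta)\|_p\leq(Cn\sqrt p\,\eta)^l\|M\|,
\]
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Put $\eta'=\big(1+2\sqrt{2(C_0+p)}\big)\eta$ and $\Lambda=2n\eta'$. Let $\zeta^{k}=(\zeta_1,\dots,\zeta_k,0,\dots,0)$ and $\xi_k=\zeta^k-\zeta^{k-1}$. We prove by induction on $l$ that
\[
\|M(\zeta^j,\dots,\zeta^j)\|_p\leq\Lambda^l\|M\|\qquad\text{for all $M$ and all }0\leq j\leq K.
\]
The case $l=0$ is trivial. Let $l\geq1$ and $\|M\|=1$. By telescoping,
\[
M(\zeta^j,\dots,\zeta^j)=\sum_{\emptyset\neq D\subset\{1,\dots,l\}}\ \sum_{k\leq j}M_{D,k},
\]
where $M_{D,k}$ has $\xi_k$ in the slots belonging to $D$ and $\zeta^{k-1}$ in the others. Conditioning on $\xi_k$ and using the induction hypothesis, we get $\|M_{D,k}\|_p\leq c_k^{|D|}\Lambda^{l-|D|}$.

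If $|D|\geq2$, we sum in $k$ using $\sum_kc_k^{|D|}\leq\eta^{|D|}$. If $|D|=1$, we split $\xi_k=\E\xi_k+(\xi_k-\E\xi_k)$. The means contribute at most $\eta\Lambda^{l-1}$. The centered parts give martingale differences of norm at most $2c_k\Lambda^{l-1}$, to which Lemma \ref{lem:mart} applies. In both cases
\[
\Big\|\sum_{k\leq j}M_{D,k}\Big\|_p\leq(\eta')^{|D|}\Lambda^{l-|D|}=(2n)^{-|D|}\Lambda^l.
\]
The sum over $D$ is at most $\big((1+\frac1{2n})^l-1\big)\Lambda^l\leq\Lambda^l$.
\end{proof}

\section{Iteration scheme}\label{sec:iter}

We state the induction on scales abstractly, because it is used twice. Let $\cX$ be a vector space of space-time functions with bounded Fourier support, with two norms $\|\cdot\|_X$ and $\|\cdot\|_Y$. Let $\cU$ be a linear map into $\cX$, defined on $L^2$ functions with bounded Fourier support. Let $\cN\colon\cX^3\to\cX$ be real-trilinear. Assume that the following hold for some $s\in\R$, $C_0\geq1$, and $\lambda>0$.
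\begin{itemize}
\item[(H1)] $\|\cU\phi\|_X\leq C_0\|\phi\|_{H^s}$, and $\cU$ does not enlarge Fourier supports.
\item[(H2)] $\|u\|_Y\leq C_0R^d\|u\|_X$ if $u$ has Fourier support in a ball of radius $R\geq1$.
\item[(H3)] $\|\cN(u_1,u_2,u_3)\|_X\leq\lambda\|u_j\|_X\prod_{l\neq j}\|u_l\|_Y$ for $j=1,2,3$. If each $u_l$ has Fourier support in a ball of radius $R_l$, then $\cN(u_1,u_2,u_3)$ has Fourier support in a ball of radius $R_1+R_2+R_3$.
\item[(H4)] The norm $\|\cdot\|_Y$ satisfies \eqref{eq:2smooth}.
\end{itemize}
Let $R_\tau$ be given by \eqref{eq:tree}. For $S>s$ put $\epsilon\eqd\min\{1,\frac{S-s}{3}\}$, $\alpha\eqd\epsilon/5$, and
\[
\pi(N_0)\eqd\sum_{N>N_0\text{ dyadic}}e^{-N^\alpha}+\sum_{k\in\Z^d}\PP\big(|g_k|>\max\{N_0,|k|\}^\epsilon\big).
\]
By Markov's inequality, $\pi(N_0)=O(N_0^{-p})$ for every $p$. If the $g_k$ are subgaussian, then $\pi(N_0)=O(\exp(-N_0^c))$ for some $c>0$.

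\begin{proposition}\label{prop:trees}
There are constants $C_2$ and $N_*$, depending only on $d,s,S,C_0$, and the law of $g_0$, with the following property. For every $f\in H^S$ and every dyadic $N_0\geq N_*$ there is an event of probability at least $1-\pi(N_0)$ on which, for every tree $\tau$, the sequence $(R_\tau[\rf_N])_{N\geq N_0}$ is Cauchy in $Y$ and
\begin{equation}\label{eq:treebound}
\|R_\tau[\rf_N]\|_Y\leq\lambda^{\frac{|\tau|-1}{2}}L^{|\tau|},\qquad L\eqd C_2N_0^{d+1}\|f\|_{H^S}.
\end{equation}
\end{proposition}

Multiplying $\cN$ by $c>0$ multiplies $R_\tau$ by $c^{(|\tau|-1)/2}$. For the rest of the section we may therefore assume
\[
\lambda=3^{-d},\qquad\|f\|_{H^S}=1.
\]
Put $a_k=\|Q_kf\|_{H^s}$ and $e_k=a_k^{-1}Q_kf$, with $e_k=0$ if $a_k=0$. Then
\begin{equation}\label{eq:ak}
\rf_N=\sum_{|k|\leq N}g_ka_ke_k,\qquad\sum_k\langle k\rangle^{6\epsilon}a_k^2\lesssim1.
\end{equation}

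A \emph{labelling} $\ell$ of a tree assigns to each leaf either the symbol $*$ or a pair $(k,\iota)\in\Z^d\times\{1,i\}$. Let $R^N_{\tau,\ell}$ be the value of $R_\tau$ with $\rf_N$ at the leaves labelled $*$ and $\iota e_k$ at the leaves labelled $(k,\iota)$. Let $W(\ell)\geq1$ be the product of $\langle k\rangle$ over the leaves of the second kind.

\subsection{Large trees}
The following deterministic lemma extends a bound from small trees to all trees.

\begin{lemma}\label{lem:large}
Let $N\geq\sqrt d$, $n_0\geq0$, $\beta\geq0$, $B>0$, and $\vartheta\geq1$. Suppose that
\begin{itemize}
\item[(a)] $\|\cU\rf_N\|_X\leq B$, and $\|\cU(\iota e_k)\|_X\leq B$ for all $k$ and $\iota$;
\item[(b)] $\|R^N_{\tau,\ell}\|_Y\leq B^{|\tau|}W(\ell)^\beta$ for all labelled trees with $|\tau|\leq n_0$;
\item[(c)] $\vartheta^n\geq C_0(2Nn)^d$ for all integers $n>n_0$.
\end{itemize}
Then $\|R^N_{\tau,\ell}\|_Y\leq(\vartheta B)^{|\tau|}W(\ell)^\beta$ for all labelled trees.
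\end{lemma}

\begin{proof}
For a labelled tree with $n$ leaves, let $x(\tau)$ and $y(\tau)$ be the $X$ and $Y$ norms of $R^N_{\tau,\ell}$, divided by $B^nW(\ell)^\beta$. Each argument has Fourier support in a ball of radius $2N$. So $R^N_{\tau,\ell}$ has Fourier support in a ball of radius $2Nn$, and (H2) gives
\begin{equation}\label{eq:yx}
y(\tau)\leq Kn^dx(\tau),\qquad K\eqd C_0(2N)^d.
\end{equation}
We prove by induction on $n$ that
\begin{equation}\label{eq:xind}
x(\tau)\leq
\begin{cases}
1&\text{if }n\leq n_0,\\
\vartheta^n/(Kn^d)&\text{if }n>n_0.
\end{cases}
\end{equation}
By (b) and \eqref{eq:yx}, this implies $y(\tau)\leq\vartheta^n$, which is the assertion. Note that the right side of \eqref{eq:xind} is always at least $1$, by (c).

For $n=1$ we have $x(\tau)\leq1$ by (a). Otherwise, name the children $\tau_1,\tau_2,\tau_3$ so that their sizes satisfy $n_1\geq n_2\geq n_3$. Since $W$ is multiplicative over the children, (H3) gives
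\[
x(\tau)\leq3^{-d}x(\tau_1)y(\tau_2)y(\tau_3).
\]
If $n_1\leq n_0$, all three factors are at most $1$, so $x(\tau)\leq1$. If $n_1>n_0$, then $3n_1\geq n$ gives
\[
x(\tau)\leq\frac{\vartheta^{n_1}}{K(3n_1)^d}\,\vartheta^{n_2}\vartheta^{n_3}\leq\frac{\vartheta^n}{Kn^d}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:trees}}
All constants below depend only on the quantities listed in the proposition. We take $N_*$ large in terms of them.

\smallskip
\noindent\textbf{Truncation.}
Replace $g_k$ by $g_k\mathbf 1_{\{|g_k|\leq\max\{N_0,|k|\}^\epsilon\}}$. The probability that this changes any variable is at most the second sum in $\pi(N_0)$. We keep the notation $g_k$. The new variables are independent. Since the original ones have mean zero and finite moments,
\begin{equation}\label{eq:trunc}
|g_k|\leq\max\{N_0,|k|\}^\epsilon,\qquad|\E g_k|\lesssim\langle k\rangle^{-d}.
\end{equation}
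By \eqref{eq:ak}, $\|\rf_N\|_{H^s}\lesssim N_0^\epsilon$ for all $N$. Thus hypothesis (a) of Lemma \ref{lem:large} holds for all $N$ as soon as $B\geq B_0\eqd CN_0^\epsilon$.

\smallskip
\noindent\textbf{The inductive statement.}
Put $A_{N_0}=C_0(4N_0)^dB_0$ and $\beta_{N_0}=0$. For dyadic $N>N_0$ put
\[
A_N=(1+N^{-\alpha})\exp(N^{-\alpha/2})A_{N/2},\qquad\beta_N=\beta_{N/2}+N^{-\alpha}.
\]
For large $N_*$ we have $A_N\leq2A_{N_0}\lesssim N_0^{d+1}$ and $\beta_N\leq\epsilon$ for all $N$. Let $\mathcal P_N$ be the event that
\[
\|R^N_{\tau,\ell}\|_Y\leq A_N^{|\tau|}W(\ell)^{\beta_N}\qquad\text{for all labelled trees}.
\]
It depends only on $(g_k)_{|k|\leq N}$. Lemma \ref{lem:large}, with $n_0=0$, $\beta=0$, $B=B_0$, and $\vartheta=C_0(4N_0)^d$, shows that $\mathcal P_{N_0}$ always holds.

\smallskip
\noindent\textbf{Small trees.}
Let $N>N_0$. Condition on $(g_k)_{|k|\leq N/2}$, and assume that $\mathcal P_{N/2}$ holds. Write $A=A_{N/2}$ and $\beta=\beta_{N/2}$. We show that, with conditional probability at least $1-e^{-N^\alpha}$,
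\begin{equation}\label{eq:incr}
\|R^N_{\tau,\ell}-R^{N/2}_{\tau,\ell}\|_Y\leq N^{-\alpha}A^{|\tau|}W(\ell)^{\beta_N}\qquad\text{whenever }|\tau|\leq N^\alpha.
\end{equation}

Let $\zeta=(g_ka_k)_{N/2<|k|\leq N}$, so that $\rf_N=\rf_{N/2}+\sum_k\zeta_ke_k$. By \eqref{eq:ak} and \eqref{eq:trunc}, $\zeta$ satisfies the assumptions of Lemma \ref{lem:chaos} with $\eta=CN^{-2\epsilon}$. Fix a labelled tree with $n\leq N^\alpha$ leaves. Multilinearity gives
\[
R^N_{\tau,\ell}-R^{N/2}_{\tau,\ell}=\sum_{D\neq\emptyset}M_D(\zeta,\dots,\zeta).
\]
Here $D$ runs over sets of leaves labelled $*$. The map $M_D$ places $\sum_k\zeta_ke_k$ at the leaves in $D$, places $\rf_{N/2}$ at the other leaves labelled $*$, and keeps the remaining arguments.

The values of $M_D$ on real basis vectors have the form $R^{N/2}_{\tau,\ell'}$ with $W(\ell')\leq(2N)^{|D|}W(\ell)$. Hence $\mathcal P_{N/2}$ implies
\[
\|M_D\|\leq A^nW(\ell)^\beta(2N)^{\epsilon|D|}.
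\]
Apply Lemma \ref{lem:chaos} with $p=N^{2\alpha}$. Since $n\sqrt p\,N^{-\epsilon}\leq N^{-3\alpha}$, we obtain
\[
\|R^N_{\tau,\ell}-R^{N/2}_{\tau,\ell}\|_p\leq\big((1+CN^{-3\alpha})^n-1\big)A^nW(\ell)^\beta\leq e^{-1}N^{-\alpha}A^nW(\ell)^\beta.
\]
By Markov's inequality, the conditional probability that \eqref{eq:incr} fails for this labelled tree is at most
\[
e^{-p}W(\ell)^{-pN^{-\alpha}}\leq e^{-N^{2\alpha}}W(\ell)^{-d-1}.
\]
For a fixed tree,
\[
\sum_\ell W(\ell)^{-d-1}=\Big(1+2\sum_k\langle k\rangle^{-d-1}\Big)^n.
\]
Since $\#\TT_n\leq3^n$, the total probability of failure is at most $C^{N^\alpha}e^{-N^{2\alpha}}\leq e^{-N^\alpha}$, as claimed.

\smallskip
\noindent\textbf{All trees.}
Assume $\mathcal P_{N/2}$ and \eqref{eq:incr}. Then hypothesis (b) of Lemma \ref{lem:large} holds with $n_0=N^\alpha$, $B=(1+N^{-\alpha})A$, and the exponent $\beta_N$. Hypothesis (c) holds with $\vartheta=\exp(N^{-\alpha/2})$. Indeed, for $n>N^\alpha$ and $N_*$ large,
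\[
\vartheta^n\geq e^{\sqrt n}\geq C_0(2n^{1+1/\alpha})^d\geq C_0(2Nn)^d.
\]
The lemma therefore gives $\mathcal P_N$.

It follows that, outside an event of probability at most $\sum_{N>N_0}e^{-N^\alpha}$, both $\mathcal P_N$ and \eqref{eq:incr} hold for all $N>N_0$. Now label every leaf by $*$, so that $W(\ell)=1$. Then $\mathcal P_N$ gives \eqref{eq:treebound}. For a fixed tree, \eqref{eq:incr} applies to all large $N$ and is summable over dyadic $N$, which gives the Cauchy property. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:scat}}\label{sec:proof}

We may assume $f\neq0$, and we discard the null set on which \eqref{eq:dataconv} fails.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $s\in(S_*(\sigma),S)$ so close to $S$ that
\[
r_0\eqd\max\{|s|,|S|,\xs\}<\mu(s).
\]
Let $\delta$, $\nu$, and $C_1$ be as in Proposition \ref{prop:tri}. Take $\cX$, $X$, and $Y$ from Section \ref{sec:norms}, and $\cU$ and $\cN=\cN_T$ from \eqref{eq:UNT}. Hypothesis (H1) is immediate. Hypotheses (H2) and (H4) are Lemmas \ref{lem:bern} and \ref{lem:smooth}. Proposition \ref{prop:tri} with $r=s$ gives (H3) with $\lambda=C_1T^\nu$. The constant $C_0$ does not depend on $T$, and so neither do $C_2$ and $N_*$.

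For dyadic $N_0\geq N_*$, let $L$ be as in \eqref{eq:treebound} and set
\[
T(N_0)\eqd\min\{1,(36C_1L^2)^{-1/\nu}\}.
\]
For $T=T(N_0)$ we have $\lambda^{1/2}L\leq\frac16$. Let $\Omega_{N_0}$ be the event given by Proposition \ref{prop:trees} for this $T$. Since $\pi(N_0)\to0$, almost every $\omega$ lies in some $\Omega_{N_0}$. We take the least such $N_0$ and define $T(\omega)=T(N_0)$. Then $\PP(T<T(N_0))\leq\pi(N_0)$ for every $N_0$, which gives the stated tail bounds. From now on $\omega$, $N_0$, and $T$ are fixed, and $N\geq N_0$.

\smallskip
\noindent\textbf{Convergence of the expansion.}
Put $r(\tau)=\min\{S+\delta h(\tau),\xs\}\in[-r_0,r_0]$. We claim that $R_\tau[\rf_N]$ is Cauchy in $X^{r(\tau),b}$ and that
\begin{equation}\label{eq:Xr}
\|R_\tau[\rf_N]\|_{X^{r(\tau),b}}\leq(\lambda^{1/2}L)^{|\tau|-1}\|\cU\rf_N\|_{X^{S,b}}.
\end{equation}
For $\tau=\bullet$ this follows from \eqref{eq:dataconv}. For other trees, apply Proposition \ref{prop:tri} with a child $\tau'$ of greatest height in $X^{r(\tau'),b}$ and the other two children in $Y$. Since $r(\tau)\leq r(\tau')+\delta$, induction and \eqref{eq:treebound} give \eqref{eq:Xr}. The same estimate, applied to differences, gives the Cauchy property.

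On $I$ the time cutoffs equal $1$, so there $\rz_n[\rf_N]=\sum_{\tau\in\TT_n}R_\tau[\rf_N]$. By \eqref{eq:Y} and \eqref{eq:Linf}, the norms of $X^{S,b}$ and $Y$ together control the norm of $Z(I)$. Hence $\rz_n[\rf_N]$ converges in $Z(I)$ to a limit $\rz_n$. From \eqref{eq:treebound}, \eqref{eq:Xr}, and $\#\TT_n\leq3^n$ we get
\begin{equation}\label{eq:geom}
\sup_{N\geq N_0}\|\rz_n[\rf_N]\|_{Z(I)}\leq C(\omega)2^{-n}.
\end{equation}
By dominated convergence, $u_N\eqd\sum_n\rz_n[\rf_N]$ tends to $u=\sum_n\rz_n$ in $Z(I)$.

\smallskip
\noindent\textbf{The equation.}
The Fourier support of $\rz_n[\rf_N]$ lies in $\{|\xi|\leq2Nn\}$. By \eqref{eq:geom}, the series for $u_N$ thus converges absolutely in $C(I;H^r)$ for every $r$. For $r>d/2$ this space is an algebra, so we may sum \eqref{eq:zn} over $n$. This shows that $u_N$ is the smooth solution with datum $\rf_N$.

Convergence in $Z(I)$ implies that $|u_N|^2u_N\to|u|^2u$ in $L^1_{\rm loc}$, that $\Lap u_N\to\Lap u$ in $C(I;H^{S-\sigma})$, and that $u(0)=\rf$. So $u$ solves \eqref{eq:nls}. This proves (1) and (3).

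\smallskip
\noindent\textbf{Regularity of the remainder.}
Let $\kappa_0=3^{\lceil(\xs-S)/\delta\rceil}$. If $|\tau|>\kappa_0$, then $r(\tau)=\xs$. By \eqref{eq:Xr}, the series $\sum_{n>\kappa}\rz_n$ converges in $C(I;H^\xs)$ for every $\kappa\geq\kappa_0$. As $\xs\geq0$, the solution $u$ belongs to the uniqueness class in (2).

\smallskip
\noindent\textbf{Uniqueness.}
Let $\tilde u$ be another solution in that class. Then $u,\tilde u\in L^2(I;L^\infty)$, and $w=u-\tilde u\in C(I;L^2)$ vanishes at $t=0$. We have
\[
\|(i\partial_t+\Lap)w(t)\|_{L^2}\lesssim\big(\|u(t)\|_{L^\infty}^2+\|\tilde u(t)\|_{L^\infty}^2\big)\|w(t)\|_{L^2},
\]
and the factor in parentheses is integrable on $I$. Duhamel's formula and Gronwall's inequality give $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scat}]
We apply Proposition \ref{prop:trees} with $s=0$, the operators \eqref{eq:UN0}, and
\[
X=C_b(\R;L^2)\cap L^{\frac{2(d+2)}{d}}(\R\times\R^d),\qquad Y=L^{d+2}(\R\times\R^d).
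\]
The space $\cX$ consists of the elements of $X$ with bounded Fourier support. Put $p_0=\frac{2(d+2)}{d+4}$. The Strichartz estimates \cite[Theorem 2.3]{Tao} state that
\[
\Big\|e^{it\Delta}\phi+\int_0^te^{i(t-t')\Delta}F(t')\dd t'\Big\|_X\lesssim\|\phi\|_{L^2}+\|F\|_{L^{p_0}_{t,x}}.
\]
Together with H\"older's inequality they give (H1) and (H3). By interpolation, $X\subset L^{d+2}_tL^r_x$ for some $r\in[2,d+2]$, so Bernstein's inequality gives (H2). Finally, (H4) follows from \eqref{eq:BCL}. The fractional Leibniz rule \cite{GO} also gives
\begin{equation}\label{eq:leib}
\|\langle\nabla\rangle^S(u_1\overline{u_2}u_3)\|_{L^{p_0}_{t,x}}\lesssim\sum_{j=1}^3\|\langle\nabla\rangle^Su_j\|_X\prod_{l\neq j}\|u_l\|_Y.
\end{equation}
We take $\lambda=\lambda(d,S)$ so large that, in addition to (H3), $\|\langle\nabla\rangle^S\cN_0(u_1,u_2,u_3)\|_X$ is at most $\lambda$ times the sum in \eqref{eq:leib}.

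We may assume that $\|f\|_{H^S}$ is small. Let $N_0\geq N_*$ be the largest dyadic number with $\lambda^{1/2}L\leq\frac16$. Then $\pi(N_0)\leq C_p\|f\|_{H^S}^p$. On the event of Proposition \ref{prop:trees}, induction on $\tau$ shows that $\langle\nabla\rangle^SR_\tau[\rf_N]$ is Cauchy in $X$, with
\[
\|\langle\nabla\rangle^SR_\tau[\rf_N]\|_X\leq|\tau|\,(\lambda^{1/2}L)^{|\tau|-1}\|\langle\nabla\rangle^Se^{it\Delta}\rf_N\|_X.
\]
Hence $u=\sum_\tau\lim_NR_\tau[\rf_N]$ converges absolutely in $Y\cap\langle\nabla\rangle^{-S}X$. By \eqref{eq:leib} it satisfies $u=e^{it\Delta}\rf+\cN_0(u,u,u)$, and $\langle\nabla\rangle^S(|u|^2u)\in L^{p_0}(\R\times\R^d)$. The Strichartz estimate then shows that $e^{-it\Delta}u(t)$ is Cauchy in $H^S$ as $t\to\pm\infty$.
\end{proof}

\appendix

\section{Divergence of the cubic term below the threshold}

We prove Theorem \ref{thm:sharp}. The exponent $\frac{2-\sigma}{2}$ comes from the self-interaction of one unit-scale bump, an example used for the Laplacian in \cite{SSW1,CFU2}. The exponent $\frac{1-\sigma}{3}$ comes from three resonant high frequencies with a low frequency output. We take $m(\xi)=|\xi|^\sigma$, since a constant factor plays no role, and we may assume $T\leq1$.

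Choose $0<\rho<\frac1{10}$ with $\psi=1$ on $B(0,\rho)$, and define $\phi_k$ by $\widehat{\phi_k}=\mathbf 1_{B(k,\rho)}$. If $f=\sum_kc_k\phi_k$ with $c_k\geq0$, then $\rf_N=\sum_{|k|\leq N}g_kc_k\phi_k$. Consider
\[
\Gamma_N(k)\eqd\int_{-T}^T\operatorname{sgn}(t)\,\big\langle e^{-it\Lap}\rz_3[\rf_N](t),\phi_k\big\rangle_{L^2}\dd t.
\]
For every $r\in\R$,
\begin{equation}\label{eq:test}
|\Gamma_N(k)|\lesssim_r\langle k\rangle^{-r}\|\rz_3[\rf_N]\|_{C([-T,T];H^r)}.
\end{equation}
Put $\xi_4=\xi_1-\xi_2+\xi_3$ and $\Phi=m(\xi_1)-m(\xi_2)+m(\xi_3)-m(\xi_4)$. Computing the time integrals gives
\begin{equation}\label{eq:Gamma}
\Gamma_N(k)=\mp i\sum_{\substack{k_1-k_2+k_3=k\\|k_1|,|k_2|,|k_3|\leq N}}g_{k_1}\overline{g_{k_2}}g_{k_3}\,c_{k_1}c_{k_2}c_{k_3}\,\mathcal I(k_1,k_2,k_3),
\end{equation}
where
\[
\mathcal I(k_1,k_2,k_3)\eqd\int_{\mathcal D}\frac{2(1-\cos T\Phi)}{\Phi^2}\dd\xi_1\dd\xi_2\dd\xi_3\geq0.
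\]
Here $\mathcal D$ is the set on which $\xi_l\in B(k_l,\rho)$ for $l\leq3$ and $\xi_4\in B(k,\rho)$.

The integrand is $\gtrsim T^2$ where $|\Phi|\leq1$. Suppose that $\mathcal D$ contains a cylinder of fixed size, made of parallel segments on each of which $\Phi$ changes sign and has derivative $O(\Lambda)$, with $\Lambda\geq1$. Then Fubini's theorem gives
\begin{equation}\label{eq:sublevel}
\mathcal I(k_1,k_2,k_3)\gtrsim T^2\Lambda^{-1}.
\end{equation}
Below, $\varepsilon>0$ is a constant, small in terms of $\rho$ and $\sigma$. We also fix $c>0$ with $\PP(|g_0|\geq c)>0$.

\smallskip
\noindent\textbf{The case $S<\frac{2-\sigma}{2}$.}
Let $M_j=10^j$, $k^j=M_j\hat e_1$, and
\[
f=\sum_{j\geq1}j^{-1}M_j^{-S}\phi_{k^j}\in H^S.
\]
For $k=k^j$, every nonzero term of \eqref{eq:Gamma} has $\{k_1,k_3\}=\{k_2,k^j\}$, and so is a nonnegative multiple of $g_{k^j}$. For $N\geq M_j$ we therefore have
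\[
|\Gamma_N(k^j)|\geq|g_{k^j}|^3j^{-3}M_j^{-3S}\,\mathcal I(k^j,k^j,k^j).
\]
Write $\xi_1=\xi_2+\eta$ and $\xi_3=\xi_2+\zeta$. Then
\[
\Phi=-\int_0^1\!\!\int_0^1D^2m(\xi_2+a\eta+a'\zeta)\eta\cdot\zeta\dd a\dd a'.
\]
Take $|\xi_2-k^j|\leq\varepsilon$ and $|\eta-\frac\rho4\hat e_2|\leq\varepsilon$. Take $\zeta=y\hat e_2+\zeta'$ with $\zeta'\perp\hat e_2$, $|\zeta'|\leq\varepsilon$, and $|y|\leq\frac\rho4$. On this subset of $\mathcal D$,
\[
\Phi=-\sigma M_j^{\sigma-2}\big(\tfrac\rho4y+O(\varepsilon)+O(M_j^{-1})\big),\qquad\partial_y\Phi=O(M_j^{\sigma-2}).
\]
For large $j$, \eqref{eq:sublevel} thus holds with $\Lambda=M_j^{\sigma-2}$. By \eqref{eq:test},
\[
\sup_N\|\rz_3[\rf_N]\|_{C([-T,T];H^S)}\gtrsim T^2|g_{k^j}|^3j^{-3}M_j^{2-\sigma-2S}.
\]
The exponent is positive. By the Borel--Cantelli lemma, almost surely $|g_{k^j}|\geq c$ for infinitely many $j$. On that event the supremum is infinite for every $T$.

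\smallskip
\noindent\textbf{The case $S<\frac{1-\sigma}{3}$.}
Define $\beta\in[1,\sqrt3)$ by $2(1+\beta^2)^{\sigma/2}=2^\sigma$. By Dirichlet's approximation theorem there are positive integers $p_j,q_j$ with $q_j-\beta p_j\to0$, $q_j<\sqrt3\,p_j$, and $p_{j+1}\geq10p_j$. Put $k_j^\pm=p_j\hat e_1\pm q_j\hat e_2$, $k_j^0=2p_j\hat e_1$, and
\[
f=\sum_{j\geq1}j^{-1}p_j^{-S}\big(\phi_{k_j^+}+\phi_{k_j^0}+\phi_{k_j^-}\big)\in H^S.
\]
Among these frequencies, the only solutions of $k_1-k_2+k_3=0$ are $k_2=k_j^0$ and $\{k_1,k_3\}=\{k_j^+,k_j^-\}$. So for dyadic $N\in[2p_n,4p_n)$,
\begin{equation}\label{eq:partial}
\Gamma_N(0)=\mp2i\sum_{j\leq n}g_{k_j^+}\overline{g_{k_j^0}}g_{k_j^-}\,j^{-3}p_j^{-3S}\,\mathcal I(k_j^+,k_j^0,k_j^-).
\end{equation}

Use $\xi_1,\xi_3,\xi_4$ as variables. Take $|\xi_3-k_j^-|\leq\varepsilon$ and $|\xi_4|\leq\varepsilon$. Take $\xi_1=k_j^++y\hat e_2+\zeta'$ with $\zeta'\perp\hat e_2$, $|\zeta'|\leq\varepsilon$, and $|y|\leq\frac\rho4$. Expand $m$ at $p_j(\hat e_1\pm\beta\hat e_2)$ and at $2p_j\hat e_1$. The terms of order $p_j^\sigma$ cancel by the choice of $\beta$, and $\partial_2m(2p_j\hat e_1)=0$. Therefore
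\[
\Phi=p_j^{\sigma-1}\big(\partial_2m(\hat e_1+\beta\hat e_2)\,y+O(\varepsilon)+o(1)\big),\qquad\partial_y\Phi=O(p_j^{\sigma-1}).
\]
Since $\partial_2m(\hat e_1+\beta\hat e_2)>0$, estimate \eqref{eq:sublevel} gives $\mathcal I(k_j^+,k_j^0,k_j^-)\gtrsim T^2p_j^{1-\sigma}$ for large $j$.

Almost surely there are infinitely many $j$ for which $g_{k_j^+}$, $g_{k_j^0}$, and $g_{k_j^-}$ all have modulus at least $c$. Since $1-\sigma-3S>0$, the terms of the series in \eqref{eq:partial} are then unbounded, and hence so are its partial sums. By \eqref{eq:test}, $\sup_N\|\rz_3[\rf_N]\|_{C([-T,T];H^r)}=\infty$ for all $r$ and $T$. \qed

\begin{thebibliography}{CFOU}

\bibitem[BCL]{BCL} K. Ball, E. A. Carlen, and E. H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. 115 (1994), 463--482.

\bibitem[BOP1]{BOP1} \'A. B\'enyi, T. Oh, and O. Pocovnicu, \emph{On the probabilistic Cauchy theory of the cubic nonlinear Schr\"odinger equation on $\R^d$, $d\geq3$}, Trans. Amer. Math. Soc. Ser. B 2 (2015), 1--50.

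\bibitem[BOP2]{BOP2} \'A. B\'enyi, T. Oh, and O. Pocovnicu, \emph{Higher order expansions for the probabilistic local Cauchy theory of the cubic nonlinear Schr\"odinger equation on $\R^3$}, Trans. Amer. Math. Soc. Ser. B 6 (2019), 114--160.

\bibitem[Bo1]{Bou96} J. Bourgain, \emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 176 (1996), 421--445.

\bibitem[Bo2]{Bou98} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998), no. 5, 253--283.

\bibitem[Br]{Bri} B. Bringmann, \emph{Almost sure local well-posedness for a derivative nonlinear wave equation}, arXiv:1809.00220.

\bibitem[BT]{BT} N. Burq and N. Tzvetkov, \emph{Random data Cauchy theory for supercritical wave equations I: local theory}, Invent. Math. 173 (2008), 449--475.

\bibitem[CFOU]{CFOU} J.-B. Casteras, J. F\"oldes, I. Oliveira, and G. Uraltsev, \emph{Probabilistic well-posedness of generalized cubic nonlinear Schr\"odinger equations with strong dispersion using higher order expansions}, arXiv:2411.18184.

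\bibitem[CFU1]{CFU1} J.-B. Casteras, J. F\"oldes, and G. Uraltsev, \emph{Almost sure local well-posedness for cubic nonlinear Schr\"odinger equation with higher order operators}, arXiv:2203.03500.

\bibitem[CFU2]{CFU2} J.-B. Casteras, J. F\"oldes, and G. Uraltsev, \emph{Higher order expansion for the probabilistic local well-posedness theory for a cubic nonlinear Schr\"odinger equation}, arXiv:2401.08872.

\bibitem[Ch]{Chr} M. Christ, \emph{Power series solution of a nonlinear Schr\"odinger equation}, in Mathematical aspects of nonlinear dispersive equations, Ann. of Math. Stud. 163, Princeton Univ. Press, 2007, 131--155.

\bibitem[DNY]{DNY} Y. Deng, A. R. Nahmod, and H. Yue, \emph{Random tensors, propagation of randomness, and nonlinear dispersive equations}, Invent. Math. 228 (2022), 539--686.

\bibitem[DLM]{DLM} B. Dodson, J. L\"uhrmann, and D. Mendelson, \emph{Almost sure local well-posedness and scattering for the 4D cubic nonlinear Schr\"odinger equation}, Adv. Math. 347 (2019), 619--676.

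\bibitem[GTV]{GTV} J. Ginibre, Y. Tsutsumi, and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997), 384--436.

\bibitem[GO]{GO} L. Grafakos and S. Oh, \emph{The Kato--Ponce inequality}, Comm. Partial Differential Equations 39 (2014), 1128--1157.

\bibitem[OT]{OT} T. Oh and N. Tzvetkov, \emph{On probabilistic ill-posedness}, arXiv:2607.07628.

\bibitem[Pi]{Pis} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem[SSW1]{SSW1} J. Shen, A. Soffer, and Y. Wu, \emph{Almost sure well-posedness and scattering of the 3D cubic nonlinear Schr\"odinger equation}, arXiv:2110.11648.

\bibitem[SSW2]{SSW2} J. Shen, A. Soffer, and Y. Wu, \emph{Almost sure scattering for the nonradial energy-critical NLS with arbitrary regularity in 3D and 4D cases}, arXiv:2111.11935.

\bibitem[Sp]{Spi} M. Spitz, \emph{Almost sure local wellposedness and scattering for the energy-critical cubic nonlinear Schr\"odinger equation with supercritical data}, arXiv:2110.11051.

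\bibitem[Ta]{Tao} T. Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.

\end{thebibliography}

\end{document}
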